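\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cf{\operatorname{cf}}
\newcommand\Col{\operatorname{Col}}
\newcommand\AP{\mathrm{AP}}
\newcommand\sect[1]{\par\bigskip\bigskip\centerline{{\bf #1}}\nopagebreak\smallskip\nopagebreak}
\newcommand\stat[1]{\par\bigskip{\bf #1}\quad}
\newcommand\pf{\par\bigskip{\it Proof.}\quad}
\begin{document}
\baselineskip=16pt

\centerline{{\bf STRONGLY ALMOST DISJOINT FAMILIES}}
\centerline{{\bf AND APPROACHABILITY}}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.}\quad Hajnal, Juh\'asz and Shelah used a supercompact
[resp.\ 2-huge] cardinal above a regular $\varrho$ to force GCH with
$M(\varrho^{(+\varrho+1)},\varrho^+,\varrho)\nrightarrow B$ [resp.\
$M(\varrho^{(+\varrho+1)},\lambda,\varrho)\nrightarrow B(\varrho^+)$ for
$\varrho<\lambda\le\varrho^{(+\varrho+1)}$], and asked which large cardinals
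are really needed. We show that under GCH the two conclusions are equivalent,
and that both can be forced as soon as the approachability property fails at
a singular cardinal of the form $\tau^{(+\varrho)}$. This hypothesis is optimal,
because it follows from the conclusions. In particular, a strongly compact
cardinal suffices. We also characterize
$M(\kappa,\lambda,\varrho)\to B(\varrho^+)$ under GCH for all infinite
$\varrho<\lambda\le\kappa$, and we obtain the negative relations in a single
model for all regular $\varrho$ other than the successors of singular cardinals.

\sect{\S 1. Introduction}

The purpose of this paper is to replace the large cardinals in the main
theorems of [HJSh2] by a hypothesis that is both necessary and sufficient. We
begin with the terminology and the earlier results.

A family $\cA$ is $\varrho$-almost disjoint ($\varrho$-a.d.) if distinct members
of $\cA$ share fewer than $\varrho$ points. A set $T$ is a
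$\sigma$-transversal of $\cA$ if $0<|A\cap T|<\sigma$ for all $A\in\cA$, and $\cA$
has property $B$ if some set meets every member of $\cA$ and contains none. We
write $M(\kappa,\lambda,\varrho)\to B(\sigma)$ [resp.\ $\to B$] if every
$\varrho$-a.d.\ family $\cA\subset[\kappa]^\lambda$ of size $\kappa$ has a
$\sigma$-transversal [resp.\ property $B$]. The cardinal $\varrho$ is always
infinite, and for regular $\varrho$ we put
$\widehat\varrho=\varrho^{(+\varrho+1)}$. Erd\H os and Hajnal [EH] proved the
following.

\stat{1.1. Theorem.} (GCH)\quad Let $\varrho$ be regular and
$\varrho<\lambda\le\kappa$. Then $M(\kappa,\lambda,\varrho)\to B(\varrho^{++})$,
and if $\kappa<\widehat\varrho$ then even
$M(\kappa,\lambda,\varrho)\to B(\varrho^+)$.

\bigskip

Hajnal, Juh\'asz and Shelah [HJSh2, 1.3 and 1.4] showed that the bound
$\widehat\varrho$ is consistently sharp. The case $\varrho=\omega$ of part (a)
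below goes back to [HJSh1].

\stat{1.2. Theorem.} Assume GCH and let $\varrho$ be regular.
\begin{itemize}
\item[(a)] If there is a supercompact cardinal above $\varrho$, then some
$\varrho$-closed forcing preserves GCH and forces
$M(\widehat\varrho,\varrho^+,\varrho)\nrightarrow B$.
\item[(b)] If there is a 2-huge cardinal above $\varrho$, then some
$\varrho$-closed forcing preserves GCH and forces
$M(\widehat\varrho,\lambda,\varrho)\nrightarrow B(\varrho^+)$ for all
$\varrho<\lambda\le\widehat\varrho$.
\end{itemize}

\bigskip

(A forcing is $\varrho$-closed if decreasing sequences of length $<\varrho$ have
lower bounds.) They asked what the right hypotheses are, and whether (b) needs
more than (a).

Our first result reduces all these relations to one principle, which comes from
[HJSh1]. Let $S^\chi_\sigma=\{\delta<\chi\colon\cf(\delta)=\sigma\}$. For a
regular $\chi>\varrho$, a {\it $\bigstar(\chi,\varrho)$-system} is a
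$\varrho$-a.d.\ family $\{A_\delta\colon\delta\in S\}$ in which
$S\subset S^\chi_{\varrho^+}$ is stationary and each $A_\delta$ is a cofinal
subset of $\delta$ of order type $\varrho^+$. We write $\bigstar(\chi,\varrho)$
if there is such a system.

\stat{1.3. Theorem.} (GCH)\quad Let $\varrho<\lambda\le\kappa$, where $\varrho$
may be regular or singular.
\begin{itemize}
\item[(a)] $M(\kappa,\lambda,\varrho)\nrightarrow B(\varrho^+)$ if and only if
$\bigstar(\chi,\varrho)$ holds for some $\chi$ with $\lambda\le\chi\le\kappa$.
\item[(b)] $M(\kappa,\varrho^+,\varrho)\nrightarrow B$ if and only if
$\bigstar(\chi,\varrho)$ holds for some $\chi\le\kappa$.
\end{itemize}
Moreover, $\bigstar(\chi,\varrho)$ implies that $\chi=\nu^+$ with $\nu>\varrho$
and $\cf(\nu)=\cf(\varrho)$.

\bigskip

So the conclusions of 1.2(a) and 1.2(b) are both equivalent to
$\bigstar(\widehat\varrho,\varrho)$, and the 2-huge cardinal is not needed. The
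closest earlier work is [HJSSz], on conflict free colorings. For
$\varrho=\omega$ it essentially contains part (b) and our Lemma 2.3, from which
the elimination of the 2-huge cardinal can be read off in that case.
Uncountable $\varrho$ are left aside there.

Next we turn to the optimal hypothesis. We recall from [Sh1] (see also [E]) that
a set $S\subset\nu^+$ belongs to the ideal $I[\nu^+]$ if there are bounded
subsets $a_\xi$ $(\xi<\nu^+)$ of $\nu^+$ and a club $C$ with the following
property: every $\delta\in S\cap C$ has a cofinal subset of order type
$\cf(\delta)$ whose proper initial segments all lie in
$\{a_\xi\colon\xi<\delta\}$. The {\it approachability property} $\AP_\nu$ says
that $\nu^+\in I[\nu^+]$. It is known from [HJSh1] and [BDJShSz] that
approachability yields positive relations, and the implication
(iii)$\Rightarrow$(i) below is a variant of this. Our main result is the
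converse.

\stat{1.4. Theorem.} (GCH)\quad For a singular cardinal $\nu$ of cofinality
$\varrho$ the following are equivalent.
\begin{itemize}
\item[(i)] $\AP_\nu$ fails.
\item[(ii)] There is a $\varrho$-closed forcing $P$ with $|P|<\nu$ such that
$V^P$ satisfies GCH, $M(\nu^+,\varrho^+,\varrho)\nrightarrow B$, and
$$
M(\nu^+,\lambda,\varrho)\nrightarrow B(\varrho^+)\quad\text{for all }
\varrho<\lambda\le\nu^+.
$$
\item[(iii)] Some forcing of size $<\nu$ preserves GCH and the cardinal
$\varrho$, and forces $M(\nu^+,\nu^+,\varrho)\nrightarrow B(\varrho^+)$.
\end{itemize}
If $\nu=\tau^{(+\varrho)}$ for some $\tau$, then in (ii) we may also require
that $\nu^+=\widehat\varrho$ in $V^P$.

\bigskip

The proofs in [HJSh2] start from an almost disjoint family supplied by a normal
ultrafilter. In 1.4 no such family is given, and we have no control over the
cofinality of the points where approachability fails; by [JL] and [JP] there are
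many possibilities for it.

\stat{1.5. Corollary.}
\begin{itemize}
\item[(a)] In both parts of 1.2 it is enough to assume that, for some
$\tau\ge\varrho$, there is a uniform $\varrho^+$-complete ultrafilter on
$\tau^{(+\varrho+1)}$. In particular, a strongly compact cardinal above
$\varrho$ is enough.
\item[(b)] Over ZFC + GCH, the statement
``$M(\kappa,\lambda,\varrho)\nrightarrow B(\varrho^+)$ for some regular
$\varrho$ and some $\kappa\ge\lambda>\varrho$'' is equiconsistent with
``$\AP_\nu$ fails for some singular $\nu$''. For $\varrho=\aleph_n$, each of the
two conclusions of 1.2 is equiconsistent with the failure of
$\AP_{\aleph_{\omega_n}}$.
\end{itemize}

\bigskip

The results so far treat one $\varrho$ at a time. Our last one treats a proper
class of them at once.

\stat{1.6. Theorem.} If a proper class of supercompact cardinals is consistent,
then so is GCH together with the following two statements.
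\begin{itemize}
\item[(a)] Both conclusions of 1.2 hold for every regular $\varrho$ that is not
the successor of a singular cardinal.
\item[(b)] For $\omega<\lambda\le\kappa$ we have
$M(\kappa,\lambda,\omega)\nrightarrow B(\omega_1)$ if and only if
$\lambda\le\nu^+\le\kappa$ for some singular $\nu$ of cofinality $\omega$.
\end{itemize}

\bigskip

Two questions are not settled here. We do not know whether the successors of
singular cardinals can be included in 1.6(a), although 1.5(a) applies to each of
them separately. Also, 1.5(b) identifies the consistency strength of the
negative relations with that of GCH plus the failure of approachability, but we
do not locate this common strength in the large cardinal hierarchy.

\sect{\S 2. The proof of 1.3}

Throughout this section we assume GCH, and $\varrho$ is any infinite cardinal.
The first lemma is a classical counting argument of Tarski.

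\stat{2.1. Lemma.} Let $\cA$ be $\varrho$-a.d.\ and let $X$ be an infinite set.
\begin{itemize}
\item[(a)] At most $|X|^+$ members of $\cA$ meet $X$ in at least $\varrho$
points, and at most $|X|$ do so if $\cf(|X|)\ne\cf(\varrho)$.
\item[(b)] At most $|X|$ members of $\cA$ meet $X$ in more than $\varrho$ points.
\end{itemize}

\pf We may assume that $X$ is a cardinal. A member $A$ with
$|A\cap X|\ge\varrho$ is determined by the set of the first $\varrho$ elements
of $A\cap X$. In the second half of (a), and in (b), this set is bounded in $X$.
By GCH, $X$ has $|X|^+$ subsets and $|X|$ bounded subsets. \qed

\stat{2.2. Lemma.} If $\bigstar(\chi,\varrho)$ holds then $\chi=\nu^+$, where
$\nu>\varrho$ and $\cf(\nu)=\cf(\varrho)$.

\pf Clearly $\chi>\varrho^+$. By Fodor's theorem there is $\gamma<\chi$, which we
may take $\ge\varrho^+$, such that $\chi$ members of the system have their first
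$\varrho$ elements below $\gamma$. By 2.1(a), $\nu=|\gamma|$ is as required. \qed

\bigskip

We now derive from $\bigstar$ the ``stick''-like principle for which the 2-huge
cardinal was used in [HJSh2]. For $\varrho=\omega$ compare [HJSSz, \S 9].

\stat{2.3. Lemma.} If $\bigstar(\chi,\varrho)$ holds, then there is a
$\varrho$-a.d.\ family $\cB\subset[\chi]^{\varrho^+}$ of size $\chi$ such that
every $X\in[\chi]^\chi$ contains a member of $\cB$.

\pf Let $\{A_\delta\colon\delta\in S\}$ be a $\bigstar(\chi,\varrho)$-system. By
2.2, $\chi=\nu^+$ with $\nu$ singular and $\cf(\nu)\ne\varrho^+$. Now
$2^\nu=\nu^+$ implies $\diamondsuit$ on every stationary subset of
$\nu^+\setminus S^{\nu^+}_{\cf(\nu)}$, see [Sh2]. So there are functions
$f_\delta\colon\delta\to\delta$ such that
$$
S_f=\{\delta\in S\colon f_\delta=f\restriction\delta\}
$$
is stationary for each $f\colon\chi\to\chi$. Let $S'$ consist of those
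$\delta\in S$ for which $f_\delta$ is strictly increasing, and put
$B_\delta=f_\delta[A_\delta]$ for $\delta\in S'$. Let
$$
S''=\{\delta\in S'\colon|B_\gamma\cap B_\delta|<\varrho\text{ for all }
\gamma\in S'\cap\delta\}.
$$
Then $\cB=\{B_\delta\colon\delta\in S''\}$ is $\varrho$-a.d.

Given $X\in[\chi]^\chi$, let $f$ be its increasing enumeration. We have
$S_f\subset S'$, and $B_\delta\subset X$ for $\delta\in S_f$. Hence it is enough
to show that $S_f\setminus S''$ is non-stationary. For each $\delta$ in this set
there are $\gamma\in S'\cap\delta$ and $b\in[B_\gamma]^\varrho$ with
$b\subset B_\delta$. If the set were stationary then, by Fodor's theorem and
$2^{\varrho^+}<\chi$, two distinct points $\delta,\delta'$ would have the same
$b$. But then $f^{-1}[b]$ would be a subset of $A_\delta\cap A_{\delta'}$ of size
$\varrho$. \qed

\bigskip

The next proof is that of [HJSh2, 3.2], with pieces of size $\lambda$ in place
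of $\chi$.

\stat{2.4. Lemma.} If $\bigstar(\chi,\varrho)$ holds and
$\varrho<\lambda\le\chi\le\kappa$, then
$M(\kappa,\varrho^+,\varrho)\nrightarrow B$ and
$M(\kappa,\lambda,\varrho)\nrightarrow B(\varrho^+)$.

\pf A counterexample may be enlarged by adding disjoint sets, so let
$\kappa=\chi$. The family $\cB$ of 2.3 does not have property $B$, since for any
$T\subset\chi$ either $T$ or $\chi\setminus T$ has size $\chi$.

Partition $\chi$ into sets $X_\xi$ $(\xi<\chi)$ of size $\lambda$, and call a set
a {\it selector} if it has at most one point in each $X_\xi$. A selector of size
$\chi$ splits into $\chi$ sets of size $\chi$, so it contains $\chi$ members of
$\cB$. Let $\langle Z_\xi\colon\xi<\chi\rangle$ list the selectors in $\cB$
without repetition. The sets $Y_\xi=X_\xi\cup Z_\xi$ have size $\lambda$ and form
a $\varrho$-a.d.\ family.

Let $T$ be any set and put $a=\{\xi\colon T\cap X_\xi\ne\emptyset\}$. If
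$|a|=\chi$ then $T$ contains some $Z_\xi$, so $|T\cap Y_\xi|\ge\varrho^+$. If
$|a|<\chi$ then $\bigcup\{X_\eta\colon\eta\notin a\}$ contains $Z_\xi$ for $\chi$
many $\xi$, hence for some $\xi\notin a$, and then $T\cap Y_\xi=\emptyset$. In
neither case is $T$ a $\varrho^+$-transversal. \qed

\bigskip

For the other direction we refine the closure arguments of [EH] and [HJSh1].

\stat{2.5. Lemma.} Let $\chi>\varrho$ be regular and assume that
$\bigstar(\chi,\varrho)$ fails. Let $\langle A_\xi\colon\xi<\chi\rangle$ list
without repetition a $\varrho$-a.d.\ family of subsets of $\chi$, each of size
$>\varrho$. Then there is a club $C\subset\chi$ with $0\in C$ such that
$|A_\xi\cap\delta|\le\varrho$ whenever $\delta\in C$ and $\xi\ge\delta$.

\pf For $\chi=\varrho^+$ this is trivial. Otherwise let $s(\xi)<\chi$ be the
supremum of the first $\varrho^+$ elements of $A_\xi$, so that
$|A_\xi\cap\delta|>\varrho$ iff $s(\xi)\le\delta$. The range of $s$ is
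non-stationary, as $\bigstar(\chi,\varrho)$ fails. By 2.1(b), the set
$\{\xi\colon s(\xi)\le\gamma\}$ is bounded in $\chi$ for each $\gamma<\chi$.
Therefore club many $\delta$, including $0$, lie outside the range of $s$ and
satisfy $s(\xi)<\delta\Rightarrow\xi<\delta$. \qed

\stat{2.6. Lemma.} Let $\varrho<\lambda\le\kappa$, and assume that
$\bigstar(\chi,\varrho)$ fails for all regular $\chi$ with
$\lambda\le\chi\le\kappa$. Then every $\varrho$-a.d.\ family $\cA$ of at most
$\kappa$ sets of size $\lambda$ has a $\varrho^+$-transversal.

\pf We use induction on $\chi=|\cA|$. Note that the union of a chain of sets of
size $<\varrho$ has size at most $\varrho$.

If $\chi<\lambda$, each member of $\cA$ has a point that lies in no other member,
and we pick one such point from each. So let $\chi\ge\lambda$. We may assume that
$\cA=\{A_\xi\colon\xi<\chi\}$ consists of subsets of $\chi$.

\smallskip

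{\it Case 1: $\chi=\lambda$ is regular.} Take $C$ as in 2.5. By recursion choose
a continuous increasing sequence $\langle\delta_\alpha\colon\alpha<\chi\rangle$
in $C$ with $\delta_0=0$, and points
$$
x_\alpha\in A_\alpha\setminus\bigcup\{A_\xi\colon\xi<\delta_\alpha,\
\xi\ne\alpha\},\qquad\delta_\alpha\le x_\alpha<\delta_{\alpha+1}.
$$
This is possible because fewer than $\lambda$ points of $A_\alpha$ are excluded.
The set $T=\{x_\alpha\colon\alpha<\chi\}$ meets each $A_\xi$. If
$\delta_\alpha\le\xi<\delta_{\alpha+1}$ then
$A_\xi\cap T\subset(A_\xi\cap\delta_\alpha)\cup\{x_\alpha,x_\xi\}$, and this set
has size at most $\varrho$.

\smallskip

{\it Case 2: $\chi=\lambda$ is singular.} We choose at most one point at each
step $\xi<\chi$. Let $T_\xi$ be the set of points chosen before step $\xi$. If
$T_\xi$ meets $A_\xi$ we do nothing. Otherwise we choose a point of $A_\xi$ lying
in no $A\in\cA$ with $|A\cap T_\xi|\ge\varrho$. We can do so because, by 2.1(a),
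there are fewer than $\lambda$ such $A$. A member of $\cA$ that has received
$\varrho$ points receives no further ones, so the chosen points form a
$\varrho^+$-transversal.

\smallskip

{\it Case 3: $\chi>\lambda$.} We first find an increasing sequence
$\langle X_\alpha\colon\alpha<\cf(\chi)\rangle$ of sets of size $<\chi$ such that
for each $A\in\cA$ there is an $\alpha=\alpha(A)$ with
$$
|A\cap X_\alpha|\le\varrho\quad\text{and}\quad A\subset X_{\alpha+1}.\leqno(1)
$$
If $\chi$ is regular, shrink the club $C$ of 2.5 so that $\xi<\delta\in C$
implies $A_\xi\subset\delta$, and let the $X_\alpha$ enumerate $C$.

If $\chi$ is singular, let $\langle\chi_\alpha\colon\alpha<\cf(\chi)\rangle$ be a
strictly increasing sequence of successor cardinals $\ge\lambda$ with supremum
$\chi$. Put
$$
X^*=X\cup\bigcup\{A\in\cA\colon|A\cap X|\ge\varrho\}.
$$
Let $X_0=\emptyset$, take unions at limits, and let
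$X_{\alpha+1}=Y\cup Y^*\cup Y^{**}\cup\cdots$, where $Y=X_\alpha\cup\chi_\alpha$.
By 2.1(a), $|X_{\alpha+1}|=\chi_\alpha$. Given $A\in\cA$, there is a least
$\beta$ with $|A\cap X_\beta|\ge\varrho$, since $|A|>\varrho$. If
$|A\cap X_\beta|=\varrho$, then (1) holds for $\alpha=\beta$. Otherwise $\beta$
is a successor $\alpha+1$, and $A$ has at least $\varrho$ points in one of the
sets $Y,Y^*,\dots$ that make up $X_{\alpha+1}$. Then $A$ is contained in the next
of these sets, and again (1) holds.

By 2.1(b), the family $\{A\setminus X_\alpha\colon\alpha(A)=\alpha\}$ has size
$<\chi$. By induction it has a $\varrho^+$-transversal
$T_\alpha\subset X_{\alpha+1}\setminus X_\alpha$. Let $T$ be the union of the
$T_\alpha$. For $\alpha=\alpha(A)$ we have
$$
A\cap T_\alpha\subset A\cap T\subset(A\cap X_\alpha)\cup(A\cap T_\alpha),
$$
so $T$ is a $\varrho^+$-transversal of $\cA$. \qed

\bigskip

A $\varrho^+$-transversal of a family of sets of size $\varrho^+$ witnesses
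property $B$. Thus 1.3 follows from 2.2, 2.4 and 2.6.

\sect{\S 3. Thin sets for subadditive colorings}

This section contains the forcing needed for 1.4. It deals with a single
coloring and does not mention approachability. We fix regular cardinals
$\varrho<\theta$.

\stat{3.1. Definition.} A coloring $c\colon[\theta]^2\to\varrho$ is {\it
subadditive} if $c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\}$
whenever $\alpha<\beta<\gamma$. It is {\it bounded on} $X$ if its values on
$[X]^2$ are bounded in $\varrho$. It is {\it unbounded} if it is bounded on no
cofinal subset of $\theta$. We put
$$
D_c(\beta,i)=\{\alpha<\beta\colon c(\alpha,\beta)\le i\}.
$$
For a cardinal $\sigma\ge\varrho$, a set $X\subset\theta$ is {\it $\sigma$-thin}
if $|X\cap D_c(\beta,i)|<\sigma$ for all $\beta\in X$ and $i<\varrho$.

\bigskip

For subadditive $c$ and $\beta<\gamma$ we have
$$
D_c(\beta,i)\subset D_c(\gamma,\max\{i,c(\beta,\gamma)\}).\leqno(2)
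$$
Hence a $\sigma$-thin set $X$ satisfies $|X\cap D_c(\beta,i)|<\sigma$ for all
$\beta<\sup X$. This links thin sets to our subject.

\stat{3.2. Lemma.} Let $c$ be subadditive, $\sigma\ge\varrho$, and let
$S\subset\theta$ be stationary. If every $\delta\in S$ has a cofinal
$\sigma$-thin subset $X_\delta$ of order type $\sigma^+$, then there is a
$\bigstar(\theta,\sigma)$-system indexed by $S$.

\pf For $\delta\in S$ choose $i_\delta<\varrho$ such that
$A_\delta=X_\delta\cap D_c(\delta,i_\delta)$ has size $\sigma^+$. If
$\gamma<\delta$ are in $S$, then $A_\gamma\cap A_\delta$ is contained in
$X_\delta\cap D_c(\gamma,i_\gamma)$, which has size $<\sigma$. \qed

\bigskip

To add a thin set we use a relative of the forcing $Q_2$ of [HJSh2, 2.2]. Let
$R(c)=[\theta]^{<\varrho}\times\varrho$, where
$\langle a',i'\rangle\le\langle a,i\rangle$ iff $a'\supset a$, $i'\ge i$, and
$$
c(\alpha,\beta)>i\quad\text{whenever }\alpha\in a'\setminus a,\ \beta\in a
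\text{ and }\alpha<\beta.
$$
This is a partial order, and it is $\varrho$-closed: take unions and suprema.
Points above $\sup a$ can be added freely, so the sets
$$
E_{\gamma,k}=\{\langle a,i\rangle\colon a\not\subset\gamma,\ i\ge k\}
\qquad(\gamma<\theta,\ k<\varrho)
$$
are dense. In part (b) of the next lemma, subadditivity lets us pass from single
points to blocks; for arguments of this kind see also [LR].

\stat{3.3. Lemma.}
\begin{itemize}
\item[(a)] If a filter $G\subset R(c)$ meets all the sets $E_{\gamma,k}$, then
$X=\bigcup\{a\colon\langle a,i\rangle\in G\}$ is $\varrho$-thin and cofinal in
$\theta$.
\item[(b)] If $c$ is subadditive and unbounded, and $|\alpha|^{<\varrho}<\theta$
for all $\alpha<\theta$, then $R(c)$ is $\theta$-CC.
\end{itemize}

\pf (a) Clearly $X$ is cofinal. Given $\beta\in X$ and $k<\varrho$, take
$\langle a,i\rangle\in G$ with $\beta\in a$ and $i\ge k$. By the definition of
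the ordering, $X\cap D_c(\beta,k)\subset a$.

(b) Suppose that there is an antichain of size $\theta$. By the $\Delta$-system
lemma we may assume that its members are $\langle r\cup b_\zeta,i\rangle$ for
$\zeta<\theta$, where the $b_\zeta$ are non-empty and
$$
\sup r<\min b_\zeta,\qquad\sup b_\zeta<\min b_\eta\qquad(\zeta<\eta<\theta).
$$
For $\zeta<\eta$ there must be $\alpha\in b_\zeta$ and $\beta\in b_\eta$ with
$c(\alpha,\beta)\le i$, because otherwise
$\langle r\cup b_\zeta\cup b_\eta,i\rangle$ extends both conditions.

Let $x_\zeta=\min b_\zeta$. As $|b_\zeta|<\varrho$, there is $k_\zeta$ with
$i\le k_\zeta<\varrho$ that bounds $c$ on $b_\zeta\cup\{x_{\zeta+1}\}$. Applying
subadditivity along $x_\zeta\le\alpha<\beta<x_{\eta+1}$, we get
$$
c(x_\zeta,x_{\eta+1})\le\max\{k_\zeta,k_\eta\}\qquad(\zeta<\eta<\theta).
\leqno(3)
$$
Choose a cofinal set $L\subset\theta$ of limit ordinals on which
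$\max\{k_\zeta,k_{\zeta+1}\}$ has a constant value $k$. For $\zeta<\eta$ in $L$,
(3) applied to $\zeta+1<\eta$ gives $c(x_{\zeta+1},x_{\eta+1})\le k$. So $c$ is
bounded on the cofinal set $\{x_{\zeta+1}\colon\zeta\in L\}$, a contradiction.
\qed

\bigskip

Under GCH the arithmetic assumption of 3.3(b) fails just when $\theta=\mu^+$ with
$\cf(\mu)<\varrho$. In that case we shall collapse $\theta$ first. The next lemma
shows that, in this very case, the collapse does no harm.

\stat{3.4. Lemma.} (GCH)\quad Let $\theta=\mu^+$ with $\cf(\mu)<\varrho$, and let
$c$ be subadditive and unbounded. If $Q$ is $\varrho^+$-closed, then in $V^Q$ the
coloring $c$ is still bounded on no cofinal subset of $\theta$.

\pf Note that $\varrho<\mu$. Call $Y\subset\theta$ {\it small} if
$Y\subset D_c(\beta,i)$ for some $\beta<\theta$ and $i<\varrho$. By (2), we may
replace $\beta$ here by any larger ordinal if we increase $i$. It follows that a
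union of fewer than $\varrho$ small sets is small. Moreover, if
$Z\in[\theta]^{<\mu}$ then $2^{|Z|}<\theta$, so there is a single
$\beta_Z>\sup Z$ such that for all $Y\subset Z$
$$
Y\text{ is small}\iff\{c(\alpha,\beta_Z)\colon\alpha\in Y\}
\text{ is bounded in }\varrho.\leqno(4)
$$

We claim that every cofinal $X\subset\theta$ has a subset of size $\varrho$ that
is not small. Otherwise, by (4), every $Z\in[X]^{<\mu}$ is small. As
$\cf(\mu)<\varrho$, so is every $Z\in[X]^{\le\mu}$. We can then choose an
increasing sequence of points $x_\zeta\in X$, and ordinals $i_\zeta<\varrho$,
such that
$$
\{x_\varepsilon\colon\varepsilon<\zeta\}\subset D_c(x_\zeta,i_\zeta)
\qquad(\zeta<\theta).
$$
Some value $i$ is taken by $\theta$ many $i_\zeta$, and $c$ is bounded on
$\{x_\zeta\colon i_\zeta=i\}$. This contradiction proves the claim.

Now suppose that $p\in Q$ forces that $\dot X$ is cofinal in $\theta$ and that
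$c\le k$ on $[\dot X]^2$, where $k<\varrho$. For each $q\le p$, the ordinals that
some extension of $q$ forces into $\dot X$ form a cofinal set in $V$. By the
claim, this set has a subset $Z_q$ of size $\varrho$ that is not small. For
$\alpha\in Z_q$ fix $r(q,\alpha)\le q$ forcing $\alpha\in\dot X$.

Since $\varrho^{<\varrho}=\varrho$, there is a set $W$ of at most $\varrho$
conditions $\le p$ such that $p\in W$, $r(q,\alpha)\in W$ for all $q\in W$ and
$\alpha\in Z_q$, and every decreasing sequence in $W$ of length $<\varrho$ has a
lower bound in $W$. The set $Z=\bigcup\{Z_q\colon q\in W\}$ has size $\varrho$,
so $\beta_Z$ is defined.

We build a decreasing sequence $\langle q_i\colon i<\varrho\rangle$ in $W$,
starting with $p$ and taking lower bounds at limits. Given $q_i$, use (4) to pick
$\alpha_i\in Z_{q_i}$ with $c(\alpha_i,\beta_Z)>i$, and let
$q_{i+1}=r(q_i,\alpha_i)$. By (4), the set $Y=\{\alpha_i\colon i<\varrho\}$ is
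not small. However, the $q_i$ have a lower bound in $Q$. It forces
$Y\subset\dot X$, and some extension of it forces $\beta\in\dot X$ for a
particular $\beta>\sup Y$. Hence $Y\subset D_c(\beta,k)$, a contradiction. \qed

\stat{3.5. Proposition.} (GCH)\quad For every subadditive unbounded
$c\colon[\theta]^2\to\varrho$ there is a $\varrho$-closed forcing of size at most
$2^\theta$ that preserves GCH and adds a cofinal $\varrho$-thin subset of
$\theta$ whose order type is the $\varrho^+$ of the extension.

\pf Assume first that $|\alpha|^{<\varrho}<\theta$ for all $\alpha<\theta$, and
force with $R(c)$. By 3.3, $\theta$ remains regular and has a cofinal
$\varrho$-thin subset $X$. Each proper initial segment of $X$ is a union of
$\varrho$ sets of size $<\varrho$, so $\theta$ has become $\varrho^+$. As $R(c)$
is $\varrho$-closed, $\theta$-CC and of size $\theta$, counting nice names shows
that GCH is preserved.

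Otherwise 3.4 applies. We first force with the Levy collapse
$\Col(\varrho^+,\theta)$, which has size $\theta$ and preserves GCH. In the
extension there is an increasing cofinal map $h\colon\varrho^+\to\theta$. The
coloring $c'(\alpha,\beta)=c(h(\alpha),h(\beta))$ of $[\varrho^+]^2$ is
subadditive, and by 3.4 it is unbounded. Since $\varrho^{<\varrho}=\varrho$, the
first case applies to $c'$. If $X$ is the thin set added by $R(c')$, then $h[X]$
is as required. \qed

\sect{\S 4. The proofs of 1.4 and 1.5}

In this section $\nu$ is a singular strong limit cardinal of cofinality
$\varrho$, and $\chi=\nu^+=2^\nu$. We use Shelah's description of approachability
by colorings [Sh1], and we include the short proofs of the facts that we need.

Fix an increasing sequence $\langle\nu_i\colon i<\varrho\rangle$ of infinite
cardinals cofinal in $\nu$. Write each $\beta<\chi$ as an increasing union of
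sets $F(\beta,i)$ $(i<\varrho)$ with $|F(\beta,i)|\le\nu_i$, and define
recursively
$$
D(\beta,i)=F(\beta,i)\cup\bigcup\{D(\alpha,i)\colon\alpha\in F(\beta,i)\}.
$$
By induction on $\beta$, these sets increase with $i$, we have
$|D(\beta,i)|\le\nu_i$, and $\alpha\in D(\beta,i)$ implies
$D(\alpha,i)\subset D(\beta,i)$. Thus
$d(\alpha,\beta)=\min\{i\colon\alpha\in D(\beta,i)\}$ is a subadditive coloring
of $[\chi]^2$ with $D_d(\beta,i)=D(\beta,i)$. Let $U$ be the set of all
$\delta<\chi$ such that $\cf(\delta)>\varrho$ and $d$ is bounded on no cofinal
subset of $\delta$.

\stat{4.1. Lemma.} $\chi\setminus U\in I[\chi]$.

\pf Let $\langle a_\xi\colon\xi<\chi\rangle$ list all bounded subsets of $\chi$.
For club many limit ordinals $\delta$, all subsets of the sets $D(\beta,i)$ with
$\beta<\delta$ are listed before $\delta$. Take such a $\delta\notin U$. Choose a
cofinal $E\subset\delta$ of order type $\cf(\delta)$, and if
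$\cf(\delta)>\varrho$ choose it so that $d$ is bounded on $E$. In either case,
for each $\beta\in E$ we have $E\cap\beta\subset D(\beta,i)$ for some
$i<\varrho$, so $E\cap\beta$ is listed before $\delta$. \qed

\stat{4.2. Lemma.} Assume $\AP_\nu$. If $|P|<\nu$ and $\varrho$ remains a
cardinal in $V^P$, then $\bigstar(\chi,\varrho)$ fails in $V^P$.

\pf Let $\langle a_\xi\colon\xi<\chi\rangle$ and $C$ witness $\AP_\nu$ in $V$.
For those $\xi$ with $|a_\xi|<\nu$ put
$$
H(\xi,i)=\bigcup\{D(\beta,i)\colon\beta\in a_\xi\}.
$$
These sets have size $<\nu$. Suppose that $\{A_\delta\colon\delta\in S\}$ is a
$\bigstar(\chi,\varrho)$-system in $V^P$. Let $\delta\in S\cap C$, and let $E$ be
the cofinal subset of $\delta$ given by $\AP_\nu$. For $\alpha\in A_\delta$ let
$\alpha'$ be the least element of $E$ above $\alpha$. There is a set
$b\in[A_\delta]^\varrho$ on which $d(\alpha,\alpha')$ has a constant value $i$.
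As $b$ is bounded in $\delta$, a proper initial segment of $E$ contains $\alpha'$
for all $\alpha\in b$. So $b\subset H(\xi,i)$ for some $\xi<\delta$.

By Fodor's theorem, a single set $H(\xi,i)$ meets $\chi$ many $A_\delta$ in at
least $\varrho$ points. These intersections are distinct, which is impossible
because $\nu$ is still a strong limit cardinal in $V^P$. \qed

\bigskip

{\it Proof of 1.4.}\quad The implication (ii)$\Rightarrow$(iii) is trivial, and
(iii)$\Rightarrow$(i) follows from 1.3(a) and 4.2.

Assume (i). By 4.1, $U$ is stationary, and this is all that we shall use. For
$\delta\in U$ fix an increasing cofinal map $h_\delta\colon\cf(\delta)\to\delta$
and put
$$
c_\delta(\alpha,\beta)=d(h_\delta(\alpha),h_\delta(\beta)).
$$
This is a subadditive unbounded coloring of $[\cf(\delta)]^2$. As
$\cf(\delta)<\nu$, there are only $\nu$ possibilities for $c_\delta$. So there
are a stationary $S\subset U$, a regular $\theta$ with $\varrho<\theta<\nu$, and
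a coloring $c\colon[\theta]^2\to\varrho$ such that $c_\delta=c$ for all
$\delta\in S$.

Let $P$ be the forcing that 3.5 provides for $c$, and let $X$ be the thin set
that it adds. Since $|P|<\nu$, the set $S$ stays stationary. For every
$\delta\in S$, the set $h_\delta[X]$ is cofinal in $\delta$, has order type
$\varrho^+$, and is $\varrho$-thin with respect to $d$. By 3.2, applied to $d$,
we have $\bigstar(\chi,\varrho)$ in $V^P$. Now (ii) follows from 2.4.

Finally, let $\nu=\tau^{(+\varrho)}$. Pick a regular $\tau'<\nu$ above $\tau$ and
$2^\theta$. In $V^P$ we have $\nu=(\tau')^{(+\varrho)}$, and we force further
with $\Col(\varrho^+,\tau')$. This forcing has size $\tau'$ and preserves GCH,
$\varrho^+$ and the stationarity of $S$. It therefore preserves
$\bigstar(\chi,\varrho)$, and it turns $\chi$ into $\widehat\varrho$. \qed

\bigskip

{\it Proof of 1.5.}\quad (a) Let $\nu=\tau^{(+\varrho)}$. By the last proof it is
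enough to check that $U$ is stationary, which is done by a standard argument. Let
$j\colon V\to N$ be the ultrapower embedding. It fixes all ordinals $\le\varrho$,
and $\delta=\sup j[\chi]<j(\chi)$ by uniformity. As $\delta\in j(C)$ for every
club $C\subset\chi$, we only need $\delta\in j(U)$.

Clearly $\cf^N(\delta)\ge\chi>\varrho$. Suppose that $j(d)\le i$ on $[E]^2$,
where $E$ is cofinal in $\delta$ and $i<\varrho$. Choose increasing sequences of
ordinals $\beta_\zeta\in E$ and $\alpha_\zeta<\chi$ with
$\beta_\zeta<j(\alpha_\zeta)<\beta_{\zeta+1}$ for $\zeta<\chi$. There is $k\ge i$
that bounds $j(d)$ on $\{\beta_\zeta,j(\alpha_\zeta),\beta_{\zeta+1}\}$ for
$\chi$ many $\zeta$. For any two such indices $\zeta<\eta$, subadditivity and
elementarity give $d(\alpha_\zeta,\alpha_\eta)\le k$. This contradicts
$|D(\alpha_\eta,k)|\le\nu_k$ when $\eta$ is large.

(b) By 1.3, and by 4.2 for the trivial forcing, each of the negative relations in
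question implies the corresponding failure of approachability. The other
direction is 1.4. Here $\aleph_{\omega_n}=\varrho^{(+\varrho)}$ for
$\varrho=\aleph_n$, and a $\varrho$-closed forcing preserves the cardinals
$\le\varrho$. \qed

\sect{\S 5. The proof of 1.6}

By 1.3, we need a model of GCH in which $\bigstar(\nu^+,\omega)$ holds for every
singular $\nu$ of cofinality $\omega$, and $\bigstar(\widehat\varrho,\varrho)$
holds for every uncountable regular $\varrho$ that is not the successor of a
singular cardinal. The difficulty is that the forcings used for cardinals above
$\varrho$ are no longer small relative to $\widehat\varrho$, so they might
destroy the stationary set chosen for $\varrho$. We shall absorb them into a
product of collapses that is fixed in advance. For related uses of products of
collapses and of Martin's Maximum (MM), see [EsH].

We use the following known facts.

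\begin{itemize}
\item[(F1)] ([HJSh2, 2.2]) Let $\mu=\mu^{<\varrho}$ be singular of cofinality
$\varrho$. Let $Q(\mu)$ be the product of the tree ${}^{<\varrho}\mu$ with
$[\mu^+]^{<\varrho}\times[\mu^+]^{<\mu}$, where
$\langle a',A'\rangle\le\langle a,A\rangle$ iff $a'\supset a$, $A'\supset A$ and
$a'\cap A\subset a$. Then $Q(\mu)$ is $\mu^+$-CC, has size at most $2^\mu$ and
collapses $\mu$ to $\varrho$. It adds a cofinal $X\subset\mu^+$ that meets every
ground model set of size $<\mu$ in fewer than $\varrho$ points.
\item[(F2)] (See [C, \S 14]) If $\sigma$ is regular and uncountable,
$\lambda^{<\sigma}=\lambda$, and $Q$ is a separative $\sigma$-closed forcing of
size at most $\lambda$, then $Q\times\Col(\sigma,\lambda)$ and
$\Col(\sigma,\lambda)$ have isomorphic Boolean completions.
\item[(F3)] ([L]) MM is preserved by $\omega_2$-directed closed forcing.
\item[(F4)] (Magidor, see [CM]) Under MM, if $\nu$ is singular of cofinality
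$\omega$, then a scale of length $\nu^+$ has stationarily many non-good points of
cofinality $\omega_1$. Consequently $S^{\nu^+}_{\omega_1}\notin I[\nu^+]$ (see
[E]).
\item[(F5)] ([S]) If $\nu$ is a singular strong limit cardinal above a
supercompact cardinal, then $2^\nu=\nu^+$.
\end{itemize}

Any fewer than $\varrho$ pairwise compatible conditions of $Q(\mu)$ have a common
extension, namely their coordinatewise union. So $Q(\mu)$ and its separative
quotient are $\varrho$-directed closed.

\stat{5.1. Lemma.} Assume MM. If $\nu$ is a singular strong limit cardinal of
cofinality $\omega$ and $2^\nu=\nu^+$, then $\bigstar(\nu^+,\omega)$ holds.

\pf Take $d$ and $U$ as in \S 4. By (F4) and 4.1, the set
$S=U\cap S^{\nu^+}_{\omega_1}$ is stationary. For $\delta\in S$ define $h_\delta$
and $c_\delta$ as in the proof of 1.4. By 3.3(b), $R(c_\delta)$ is CCC. So
Martin's axiom and 3.3(a) give a cofinal $\omega$-thin subset of $\delta$ of
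order type $\omega_1$. Now apply 3.2. \qed

\bigskip

A supercompact $\kappa$ is {\it indestructible} if it stays supercompact after
every $\kappa$-directed closed forcing.

\stat{5.2. Lemma.} Let $\varrho\le\gamma<\kappa<\nu$, where $\kappa$ is an
indestructible supercompact cardinal and $\cf(\nu)=\varrho$. Let $T$ be a weakly
homogeneous $\kappa$-directed closed forcing that preserves $\nu^+$ and forces
that $\nu$ is a strong limit cardinal. Then there are a strong limit cardinal
$\mu$ with
$$
\gamma<\mu<\kappa,\qquad\cf(\mu)=\varrho,\qquad 2^\mu=\mu^+,\leqno(5)
$$
and a $\bigstar(\nu^+,\mu)$-system in $V$ whose index set stays stationary in
$V^T$.

\pf Let $\chi=\nu^+$ and take $d\in V$ as in \S 4. For each strong limit $\mu$
satisfying (5), let $S_\mu$ be the set of those $\delta<\chi$ that have a cofinal
$\mu$-thin subset of order type $\mu^+$. As $T$ adds no sequences of length
$<\kappa$, these cardinals and sets are the same in $V$ and in $V^T$.

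In $V^T$ let $j$ be a $\chi$-supercompactness embedding with critical point
$\kappa$ and target model $N$. For $\beta<\chi$ and $i<\varrho$ we have
$$
j[\chi]\cap D_{j(d)}(j(\beta),i)=j[D_d(\beta,i)].
$$
So, in $N$, the set $j[\chi]$ is a cofinal $\nu$-thin subset of
$\delta=\sup j[\chi]<j(\chi)$ of order type $\nu^+$. Also in $N$, $\nu$ is a
strong limit cardinal of cofinality $\varrho$ between $\gamma$ and $j(\kappa)$,
and $2^\nu=\nu^+$ by (F5) applied in $V^T$. Hence
$\delta\in j(\bigcup_\mu S_\mu)$. Since $\delta\in j(C)$ for every club $C$, the
union is stationary in $V^T$, and then so is one of the sets $S_\mu$. By
homogeneity every condition forces this. Now apply 3.2 in $V$. \qed

\bigskip

{\it The ground model.}\quad We start with a proper class of supercompact
cardinals. Cutting off the universe if necessary, we may assume that no
inaccessible cardinal is a limit of them. Use the first one to force MM [FMSh],
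and let $K$ be the class of the others. By [A], a class iteration of Laver's
preparation makes all members of $K$ indestructibly supercompact. We start this
iteration above $\omega_2$, so that it is $\omega_2$-directed closed and MM
survives by (F3). Let $V$ be the resulting model.

Put $\nu_0=\omega$. Let $\kappa_{\xi,n}$ $(n<\omega)$ be the first $\omega$
members of $K$ above $\nu_\xi$, let $\nu_{\xi+1}$ be their supremum, and take
suprema at limit stages. For $\xi>0$ the cardinal $\nu_\xi$ is a singular strong
limit, and $2^{\nu_\xi}=\nu_\xi^+$ by (F5).

\bigskip

{\it The forcing.}\quad For an ordinal $\xi$ and an uncountable regular
$\varrho<\nu_{\xi+1}$, consider the full support product
$$
T(\xi,\varrho)=\prod_{\xi<\eta<\xi+\varrho}\Col(\nu_\eta^{++},\nu_{\eta+1}^+).
$$
It is weakly homogeneous and $\nu_{\xi+1}^{++}$-directed closed. For each $\eta$
in the index set, it is the product of a forcing of size at most $\nu_\eta^+$ and
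a $\nu_\eta^{++}$-closed one. By Easton's lemma, every $\nu_\eta$-sequence of
ordinals in the extension is added by the first factor. Therefore the singular
cardinal $\nu_{\xi+\varrho}$ remains a strong limit, and its successor is
preserved.

Put $\varrho_{0,0}=\omega_1$, and $\varrho_{\xi,0}=\nu_\xi^{++}$ for $\xi>0$.
Given the regular cardinal $\varrho=\varrho_{\xi,n}<\kappa_{\xi,n}$, apply 5.2
with
$$
\gamma=\kappa_{\xi,n},\qquad\kappa=\kappa_{\xi,n+1},\qquad
\nu=\nu_{\xi+\varrho},\qquad T=T(\xi,\varrho).
$$
Let $\mu_{\xi,n}$ be the least cardinal as in its conclusion, and put
$\varrho_{\xi,n+1}=\mu_{\xi,n}^+$. Thus $\sup_n\varrho_{\xi,n}=\nu_{\xi+1}$. Let
$P$ be the class product of all the $Q(\mu_{\xi,n})$, with arbitrary sets as
supports.

\bigskip

{\it Cardinals and GCH.}\quad Let $P_{\xi,n}$ be the part of $P$ with indices
lexicographically below $\langle\xi,n\rangle$. For $\xi>0$ we have
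$|P_{\xi,0}|\le\nu_\xi^+$. By (F1) and induction on $n$, $P_{\xi,n}$ is
$\varrho_{\xi,n}$-CC and has size at most $\varrho_{\xi,n}$. The rest of $P$ is
$\varrho_{\xi,n}$-directed closed. So, by Easton's argument, $V^P$ is a model of
ZFC, and
\begin{itemize}
\item[(6)] every sequence of ordinals of length $<\varrho_{\xi,n}$ in $V^P$ lies
in $V^{P_{\xi,n}}$.
\end{itemize}
It follows that the $\varrho_{\xi,n}$ remain regular, and hence the $\nu_\xi$
remain cardinals. For $\xi>0$, by (6), any sequence of length $<\nu_\xi$ is added
by a forcing of size $<\nu_\xi$, so $\nu_\xi^+$ is preserved too. By (F1),
$\varrho_{\xi,n+1}$ becomes the successor of $\varrho_{\xi,n}$. Thus the singular
cardinals of $V^P$ are the $\nu_\xi$ with $\xi>0$, and its uncountable regular
cardinals are their successors and the $\varrho_{\xi,n}$.

If $\sigma^+=\varrho_{\xi,n}$ in $V^P$, then by (6) the subsets of $\sigma$ have
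nice $P_{\xi,n}$-names. In $V$ there are fewer than $\mu_{\xi,n}$ of these, and
$\mu_{\xi,n}$ has been collapsed to $\varrho_{\xi,n}$. So $2^\sigma=\sigma^+$.
The remaining infinite cardinals are the $\nu=\nu_\xi$ with $\xi>0$. They are
strong limits, and $2^\nu=\nu^{\cf(\nu)}=\nu^+$ by (6). Hence GCH holds in $V^P$.

\bigskip

{\it Uncountable $\varrho$.}\quad Let $\varrho=\varrho_{\xi,n}$,
$\mu=\mu_{\xi,n}$, $\nu=\nu_{\xi+\varrho}$ and $T=T(\xi,\varrho)$. In $V^P$ the
cardinals between $\varrho$ and $\nu$ have order type
$\omega\cdot\varrho=\varrho$, so $\nu^+=\widehat\varrho$ there. Let
$\{A_\delta\colon\delta\in S\}\in V$ be the $\bigstar(\nu^+,\mu)$-system given by
5.2. We claim that $S$ is stationary in $V^P$.

Write $P_{\xi+\varrho,0}=P_{\xi+1,0}\times P'$, where
$$
P'=\prod_{\xi<\eta<\xi+\varrho}Q_\eta,\qquad
Q_\eta=\prod_{m<\omega}Q(\mu_{\eta,m}).
$$
The separative quotient of $Q_\eta$ is $\nu_\eta^{++}$-closed and has size at
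most $\nu_{\eta+1}^+$. Applying (F2) in each coordinate, we see that $P'\times T$
is equivalent to $T$. So $S$ is stationary in $V^{P'\times T}$, and hence in
$V^{P'}$. The factor $P_{\xi+1,0}$ has size $<\nu$, so it preserves the
stationarity of $S$. By (6), the rest of $P$ adds no subsets of $\nu^+$. This
proves the claim.

Let $X\subset\mu^+$ be the set added by $Q(\mu)$. As in [HJSh2, 2.3], let
$A_\delta^*$ be the image of $X$ under the increasing enumeration of $A_\delta$.
It is cofinal in $\delta$ and has order type $\varrho^+$ in $V^P$. For distinct
$\gamma,\delta\in S$, the set $A_\gamma\cap A_\delta$ lies in $V$ and has size
$<\mu$ there, so $|A_\gamma^*\cap A_\delta^*|<\varrho$ by (F1). Thus
$\bigstar(\widehat\varrho,\varrho)$ holds in $V^P$.

\bigskip

{\it The case $\varrho=\omega$.}\quad Let $\nu=\nu_\xi$, with $\xi>0$, have
cofinality $\omega$ in $V^P$. By (6) it has cofinality $\omega$ in $V$. Write
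$P_{\xi,0}=Q(\mu_{0,0})\times P''$. The forcing $P''$ is $\omega_2$-directed
closed, so MM holds in $V^{P''}$ by (F3). The factorization used for (6) shows
that in $V^{P''}$ the cardinal $\nu$ is a strong limit, $\nu^+$ is preserved and
$2^\nu=\nu^+$. By 5.1 there is a $\bigstar(\nu^+,\omega)$-system in $V^{P''}$.
Now $Q(\mu_{0,0})$ has size $<\nu$, the rest of $P$ adds no subsets of $\nu^+$,
and $\omega_1$ is preserved. So this system witnesses $\bigstar(\nu^+,\omega)$ in
$V^P$, and the proof of 1.6 is complete. \qed

\sect{References}

\begin{itemize}
\item[{[A]}] A. W. Apter, Laver indestructibility and the class of compact
cardinals, J. Symbolic Logic {\bf 63} (1998), 149--157.
\smallskip
\item[{[BDJShSz]}] Z. T. Balogh, S. W. Davis, W. Just, S. Shelah and
P. J. Szeptycki, Strongly almost disjoint sets and weakly uniform bases, Trans.
Amer. Math. Soc. {\bf 352} (2000), 4971--4987.
\smallskip
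\item[{[C]}] J. Cummings, Iterated forcing and elementary embeddings, in:
Handbook of Set Theory, Springer, 2010, 775--883.
\smallskip
\item[{[CM]}] J. Cummings and M. Magidor, Martin's Maximum and weak square, Proc.
Amer. Math. Soc. {\bf 139} (2011), 3339--3348.
\smallskip
\item[{[E]}] T. Eisworth, Successors of singular cardinals, in: Handbook of Set
Theory, Springer, 2010, 1229--1350.
\smallskip
\item[{[EH]}] P. Erd\H os and A. Hajnal, On a property of families of sets, Acta
Math. Acad. Sci. Hungar. {\bf 12} (1961), 87--124.
\smallskip
\item[{[EsH]}] M. Eskew and Y. Hayut, Global Chang's Conjecture and singular
cardinals, arXiv:1812.11768.
\smallskip
\item[{[FMSh]}] M. Foreman, M. Magidor and S. Shelah, Martin's Maximum, saturated
ideals, and non-regular ultrafilters, Part I, Ann. of Math. {\bf 127} (1988),
1--47.
\smallskip
\item[{[HJSh1]}] A. Hajnal, I. Juh\'asz and S. Shelah, Splitting strongly almost
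disjoint families, Trans. Amer. Math. Soc. {\bf 295} (1986), 369--387.
\smallskip
\item[{[HJSh2]}] A. Hajnal, I. Juh\'asz and S. Shelah, Strongly almost disjoint
families, II, arXiv:math/9812114 (whose numbering we follow); published as
Strongly almost disjoint families, revisited, Fund. Math. {\bf 163} (2000),
13--23.
\smallskip
\item[{[HJSSz]}] A. Hajnal, I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy,
Conflict free colorings of (strongly) almost disjoint set-systems,
arXiv:1004.0181.
\smallskip
\item[{[JL]}] H. Jakob and M. Levine, Failure of approachability at the successor
of the first singular for any cofinality, arXiv:2503.18898.
\smallskip
\item[{[JP]}] H. Jakob and A. Poveda, On Shelah's approachability ideal,
arXiv:2508.04374.
\smallskip
\item[{[L]}] P. Larson, Separating stationary reflection principles, J. Symbolic
Logic {\bf 65} (2000), 247--258.
\smallskip
\item[{[LR]}] C. Lambie-Hanson and A. Rinot, Knaster and friends III: Subadditive
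colorings, J. Symbolic Logic {\bf 88} (2023), 1230--1280.
\smallskip
\item[{[S]}] R. M. Solovay, Strongly compact cardinals and the GCH, Proc. Sympos.
Pure Math. {\bf 25} (1974), 365--372.
\smallskip
\item[{[Sh1]}] S. Shelah, On successors of singular cardinals, in: Logic
Colloquium '78, North-Holland, 1979, 357--380.
\smallskip
\item[{[Sh2]}] S. Shelah, Diamonds, Proc. Amer. Math. Soc. {\bf 138} (2010),
2151--2161.
\end{itemize}

\end{document}
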